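\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\II}{I\!I}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\gB}{\mathfrak{g}_{\phi_\nu}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Twisted Fake Monster Lie Superalgebras]{Natural Construction of Twisted Fake Monster Lie Superalgebras}
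\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcherds attached a Borcherds-Kac-Moody superalgebra to each element of Conway's group by twisting the Fake Monster Lie algebra, and asked for natural constructions. Bosonic strings can only produce those that are Lie algebras. We treat all the others, which belong to 83 of the 160 cycle shapes. In each case we construct a chiral superstring whose physical states form a Borcherds-Kac-Moody superalgebra with the twisted identity as its superdenominator identity. For 69 cycle shapes this is Borcherds' superalgebra. For the other 14 it has additional pairs of even and odd simple roots. For 12 of these we prove that no Lorentz covariant construction gives Borcherds' superalgebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The physical states of a chiral string form a Lie algebra, and in good cases this is a Borcherds-Kac-Moody algebra with an automorphic denominator. The basic example is the Fake Monster Lie algebra \cite{Bor90}. Let $\nu$ be an element of $\Co$, the automorphism group of the Leech lattice $\Lambda$, and let $\phi_\nu$ be its standard lift. Borcherds showed that the $\phi_\nu$-twisted denominator identity of the Fake Monster Lie algebra belongs to a Borcherds-Kac-Moody superalgebra $\gB$, given by generators and relations. He asked for natural constructions of these superalgebras (\cite{Bor92}, Section~15).

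Extending \cite{HS03,CKS07}, M\"oller \cite{Moe21} realised $\gB$ as the BRST cohomology of a conformal vertex algebra of central charge $26$ for the ten elements of square-free order in $M_{23}$. A conformal vertex algebra always yields a Lie algebra. For more than half of the cycle shapes, however, $\gB$ has odd roots. We treat all of these cases by replacing the bosonic string with the $N=1$ superstring.

\begin{thm*}[Main Result, Theorems~\ref{thm:main} and~\ref{thm:nogo}]
Let $\nu\in\Co$ have one of the $83$ cycle shapes for which $\gB$ is not a Lie algebra. Then there is a chiral superstring $M_\nu$ whose physical states form a Borcherds-Kac-Moody superalgebra $\g^\nu$ with the following properties:
\begin{enumerate}
\item The superdenominator identity of $\g^\nu$ is the $\phi_\nu$-twisted denominator identity of the Fake Monster Lie algebra.
\item For $69$ cycle shapes, $\g^\nu\cong\gB$. For the other $14$, $\g^\nu$ arises from $\gB$ by adding explicitly given pairs of one even and one odd isotropic simple root.
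\end{enumerate}
For $12$ of these $14$ cycle shapes, $\gB$ is not Lorentz covariant.
\end{thm*}

Lorentz covariance (Definition~\ref{defi:cov}) means that the multiplicity of a root depends only on its norm and on a congruence class. The physical states of a string built from finitely many modules have this property. So the last assertion shows that Borcherds' superalgebras are not all strings, while item (1) shows that in the cases considered here their identities do come from strings. For the cycle shapes $2^{-1}4^26^{-1}12^2$ and $2^24^{-4}6^{-2}12^4$ we do not decide whether some other string gives $\gB$ itself. The elements for which $\gB$ is a Lie algebra are not considered in this text.

Lie superalgebras of chiral superstrings were introduced by Scheithauer \cite{Sch00}, whose BRST formalism we follow. They were constructed for the Conway module in \cite{HPV19} and for the eight $N=1$ structures on $24$ free fermions in \cite{HPPV21}. The latter paper also obtains these eight theories as orbifolds of the $E_8$ theory. Sun, Wang and Williams \cite{SWW23} identified the corresponding automorphic products with the twisted denominators of eight elements of $\Co$. This is the closest earlier result. It concerns only supermultiplicities, which do not determine a superalgebra (cf.\ \cite{SWW26}). That all twisted denominators are automorphic products is due to Wang and Williams \cite{WW22}. The device of coupling twisted sectors to a hyperbolic plane is taken from the bosonic case \cite{Car12,PPV16,Moe21}.

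In Section~\ref{sec:bkm} we recall Borcherds' superalgebras and list the cases. In Section~\ref{sec:va} we define $M_\nu$. In Section~\ref{sec:brst} we quantise it, find the simple roots of $\g^\nu$ and compare with $\gB$. Section~\ref{sec:nogo} contains the obstruction.

\subsubsection*{Conventions}
All algebras are over $\C$. In particular, $\gB$ denotes the complexification of Borcherds' real superalgebra. We write $\alpha^2=\la\alpha,\alpha\ra$. The dual of a lattice $L$ is $L'$, and $L(N)$ is $L$ with its form multiplied by $N$. Modes are indexed so that $b_0$ and $G_0$ preserve weights, and $u_{(n)}v$ is the $n$-th product.

\section{Borcherds-Kac-Moody Superalgebras}\label{sec:bkm}

\subsection{Generators and Denominators}
Let $K$ be an even, positive-definite lattice, $\Delta=K\oplus\II_{1,1}$ and $\h=\Delta\otimes\C$. We write $\alpha=(\lambda,m,n)$ with $\alpha^2=\lambda^2-2mn$ and set $\rho=(0,0,1)$. We call $m=-\la\alpha,\rho\ra$ the \emph{level} of $\alpha$. A vector is \emph{positive} if it has positive level or is a positive multiple of $\rho$. Put $p=\ee^{(0,1,0)}$ and $q=\ee^\rho$. As functions, $q=\e^{2\pi\ii\tau}$.

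A \emph{simple system} is a family of positive vectors $\alpha_i$, each with a parity, such that $\la\alpha_i,\alpha_j\ra\le0$ for $i\ne j$. The \emph{real} ones, those with $\alpha_i^2>0$, must be even and satisfy $2\la\alpha_i,\alpha_j\ra/\alpha_i^2\in\Z$. The associated Borcherds-Kac-Moody superalgebra is generated by $\h$ and elements $e_i,f_i$ of weights $\pm\alpha_i$. The relations are $[e_i,f_j]=\delta_{ij}\alpha_i$, the Serre relations for real $\alpha_i$, and $[e_i,e_j]=[f_i,f_j]=0$ for $\la\alpha_i,\alpha_j\ra=0$. This superalgebra has a non-degenerate invariant form. For this and for the identities below see \cite{Ray06}, Chapter~2.

The \emph{superdenominator} $\Phi^+$ and the \emph{denominator} $\Phi^-$ of a $\Delta$-graded Lie superalgebra $\g$ are
\[
\Phi^\pm=\ee^\rho\prod_{\alpha>0}(1-\ee^\alpha)^{\dim\g(\alpha)_{\bar0}}(1\mp\ee^\alpha)^{-\dim\g(\alpha)_{\bar1}}.
\]
Consider a Borcherds-Kac-Moody superalgebra whose real simple roots satisfy $\la\rho,\alpha\ra=-\alpha^2/2$ and whose imaginary simple roots are the $n\rho$, $n>0$, with even multiplicity $v_n$ and odd multiplicity $s_n$. With the Weyl group $W$ one has
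\begin{equation}\label{eq:den}
\Phi^\pm=\sum_{w\in W}\det(w)\,w(f^\pm),\qquad f^\pm=q\prod_{n>0}(1-q^n)^{v_n}(1\mp q^n)^{-s_n}.
\end{equation}
By induction on the level, $\Phi^+$ determines the real simple roots and the differences $v_n-s_n$. Adding one simple root $\beta$ of negative norm and either parity replaces $f^-$ by $f^--\ee^{\rho+\beta}$.

Call $\g$ \emph{admissible} if the following hold: $\g(0)=\h$ acts on $\g(\alpha)$ by $\alpha$; the $\g(\alpha)$ are finite-dimensional; the norms of the roots are bounded above; and the form on $\h$ extends to an even, non-degenerate, supersymmetric, invariant form. Then $[x,y]=(x,y)\alpha$ for $x\in\g(\alpha)$ and $y\in\g(-\alpha)$. Each even root of positive norm gives a copy of $\mathfrak{sl}_2$ acting locally finitely, so its reflection preserves the root multiplicities.

\begin{lem}\label{lem:embed}
Let $\g$ be admissible and $(\alpha_i)$ a simple system. Let $e_i\in\g(\alpha_i)$ and $f_i\in\g(-\alpha_i)$ have the given parities and satisfy $[e_i,f_j]=\delta_{ij}\alpha_i$. Assume $[e_i,e_j]=[f_i,f_j]=0$ for orthogonal imaginary $\alpha_i,\alpha_j$. Then these elements and $\h$ generate a copy of the Borcherds-Kac-Moody superalgebra of $(\alpha_i)$.
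\end{lem}
\begin{proof}
The Serre relations follow from the representation theory of $\mathfrak{sl}_2$. The kernel of the resulting homomorphism is a graded ideal meeting $\h$ trivially. It is zero because $[x,y]=(x,y)\alpha$ and the form is non-degenerate.
\end{proof}

\subsection{Twisting the Fake Monster Lie Algebra}
Let $\nu\in\Co$ have cycle shape $\prod k^{b_k}$. From now on $K=\Lambda^\nu$ and $r=\operatorname{rk}K$. Put
\[
\eta_\nu(\tau)=\prod_k\eta(k\tau)^{b_k}=q\prod_{n>0}(1-q^n)^{u_n},\qquad u_n=\sum_{k\mid n}b_k.
\]
For $\gamma\in\Delta\otimes\Q$ let $E_\gamma$ be the sum of the root spaces of the Fake Monster Lie algebra whose roots project to $\gamma$. The twisted denominator identity reads
\begin{equation}\label{eq:tw}
\Phi_\nu:=\ee^\rho\exp\Big(-\sum_{\gamma>0}\sum_{k>0}\frac{\operatorname{tr}(\phi_\nu^k|E_\gamma)}{k}\,\ee^{k\gamma}\Big)=\sum_{w\in W}\det(w)\,w(\eta_\nu)
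\end{equation}
(\cite{Bor92}, Section~13; see \cite{WW22}, Section~6, for arbitrary $\nu$). It is the superdenominator identity of $\gB$. The imaginary simple roots of $\gB$ are the $n\rho$ with multiplicity $|u_n|$. They are even if $u_n>0$ and odd if $u_n<0$. The real simple roots include the sums over those $\nu$-orbits of the vectors $(\mu,1,\mu^2/2-1)$, $\mu\in\Lambda$, that consist of mutually orthogonal vectors. In particular they include these vectors for $\mu\in K$.

If $k$ is prime to the order of $\nu$, then $\phi_\nu^k$ is a standard lift with the same fixed lattice and cycle shape. Its trace on $E_\gamma$ is the Fourier coefficient $[1/\eta_\nu](-\gamma^2/2)$ for $\gamma\in\Delta$, and $0$ otherwise. Hence
\begin{equation}\label{eq:coprime}
\sdim\gB(\alpha)=[1/\eta_\nu](-\alpha^2/2)
\end{equation}
for all $\alpha\in\Delta$ whose level is positive and prime to the order of $\nu$.

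\subsection{Classification}\label{sec:class}
The superalgebra $\gB$ has odd roots exactly if some $u_n$ is negative. Inspection of the $160$ cycle shapes in \cite{Kon85} gives two types.

\emph{Type C} consists of the $51$ cycle shapes for which there is an $N$ with $b_{N/k}=-b_k$ for all $k$ (see \cite{Tui95}). Here $r=0$. We let $P^v=1$ and let $P^s$ be the characteristic polynomial of $\nu$.

\emph{Type E} consists of the $32$ cycle shapes in Tables~\ref{tab:pos} and~\ref{tab:zero}. Here $N$ is the order of $\nu$. To each of them we attach an element $x\in\Spin(8)$ lying over the listed class \cite{Car72} of the Weyl group of $E_8$. Its characteristic polynomials on the vector representation and on one half-spin representation are $P^v$ and $P^s$. They are written in terms of the cyclotomic polynomials $P_d$. If $x$ has rotation angles $2\pi\theta_1,\dots,2\pi\theta_4$, its spin eigenvalues are $\e^{\pi\ii(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)}$, from which the column $P^s$ is checked.

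\begin{table}[ht]
\caption{Type E with $r>0$. The symbol $[a,b,c]$ denotes the lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$.}\label{tab:pos}
\small\renewcommand{\arraystretch}{1.15}
$\begin{array}{l|l|l|l|l|l}
&\text{Cycle shape}&x&P^v&P^s&E_8^x\\\hline
1&1^{-8}2^{16}&\emptyset&P_1^8&P_2^8&E_8\\
2&1^{-4}2^64^4&2A_1&P_1^6P_2^2&P_4^4&D_6\\
3&1^{-4}2^53^46^1&A_2&P_1^6P_3&P_6^4&E_6\\
4^*&1^{-3}3^9&A_2&P_1^6P_3&P_3^4&E_6\\
5&1^{-2}2^43^{-2}6^4&2A_2&P_1^4P_3^2&P_2^4P_6^2&A_2^2\\
6&1^{-2}2^34^18^2&A_3+A_1&P_1^4P_2^2P_4&P_8^2&A_3\oplus A_1\\
7&1^{-2}2^35^210^1&A_4&P_1^4P_5&P_{10}^2&A_4\\
8&1^{-2}2^23^24^112^1&A_2+2A_1&P_1^4P_2^2P_3&P_{12}^2&(A_1^2)^\perp\subset E_6\\
9^*&2^{-4}4^8&D_4(a_1)&P_1^4P_4^2&P_2^4P_4^2&D_4\\
10^*&1^{-1}5^5&A_4&P_1^4P_5&P_5^2&A_4\\
11^*&1^{-1}2^{-1}3^36^3&D_4&P_1^4P_2^2P_6&P_3^2P_6^2&D_4\\
12&1^{-1}2^33^{-1}4^{-2}6^112^2&D_6(a_2)&P_1^2P_2^2P_6^2&P_4^2P_{12}&A_1^2\\
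13&1^{-1}2^27^{-1}14^2&A_6&P_1^2P_7&P_2^2P_{14}&[2,1,4]\\
14&1^{-1}2^26^{-1}9^118^1&E_6(a_1)&P_1^2P_9&P_6P_{18}&A_2\\
15&1^{-1}2^24^{-1}5^120^1&D_6&P_1^2P_2^2P_{10}&P_{20}&A_1^2\\
16&1^{-1}2^13^14^18^{-1}24^1&D_5(a_1)+A_1&P_1^2P_2^2P_4P_6&P_{24}&[2,0,4]\\
17&1^{-1}2^13^15^115^{-1}30^1&A_4+A_2&P_1^2P_3P_5&P_{30}&[2,1,8]\\
18^*&1^12^{-2}3^{-3}6^6&E_6(a_2)&P_1^2P_3P_6^2&P_2^2P_3^2P_6&A_2\\
19^*&4^{-2}8^4&D_6(a_1)&P_1^2P_4P_8&P_2^2P_4P_8&A_1^2\\
20^*&3^{-1}9^3&E_6(a_1)&P_1^2P_9&P_3P_9&A_2\\
21^*&1^{-1}2^13^34^{-1}6^{-3}12^3&D_4(a_1)+A_2&P_1^2P_3P_4^2&P_3^2P_{12}&A_2(2)\\
22^*&2^{-1}4^26^{-1}12^2&E_6&P_1^2P_3P_{12}&P_2^2P_6P_{12}&A_2
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Type E with $r=0$. Each pair of rows gives the two half-spin representations of one element $x$. The last column is the cycle shape of the eta product $f^-$.}\label{tab:zero}
\footnotesize\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{2pt}
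\makebox[\textwidth]{$\begin{array}{l|l|l|l|l|l}
&\text{Cycle shape}&x&P^v&P^s&f^-\\\hline
23&1^42^{-8}3^{-4}6^8&E_8(a_8)&P_6^4&P_3^4&1^43^{-4}4^{-4}12^4\\
24^*&1^32^{-3}3^{-9}6^9&&P_6^4&P_2^6P_6&1^52^{-6}3^14^16^{-6}12^5\\\hline
25&1^22^{-4}5^{-2}10^4&E_8(a_6)&P_{10}^2&P_5^2&1^24^{-2}5^{-2}20^2\\
26^*&1^12^{-1}5^{-5}10^5&&P_{10}^2&P_2^4P_{10}&1^32^{-4}4^15^110^{-4}20^3\\\hline
27&1^12^{-2}9^{-1}18^2&E_8(a_4)&P_6P_{18}&P_3P_9&1^14^{-1}9^{-1}36^1\\
28^*&3^16^{-1}9^{-3}18^3&&P_6P_{18}&P_2^2P_{18}&1^22^{-3}3^{-1}4^16^29^112^{-1}18^{-3}36^2\\\hline
29^*&2^24^{-4}6^{-2}12^4&E_8(a_7)&P_6^2P_{12}&P_3^2P_{12}&1^22^{-1}3^{-2}4^16^18^{-2}12^{-1}24^2\\
30^*&1^13^{-3}4^{-1}12^3&&P_6^2P_{12}&P_2^2P_4^2P_6&1^12^23^14^{-4}6^{-4}8^112^224^1\\\hline
31&1^{-1}2^23^15^16^{-2}10^{-2}15^{-1}30^2&E_8(a_5)&P_{15}&P_{30}&1^12^{-1}3^{-1}4^15^{-1}6^110^112^{-1}15^120^{-1}30^{-1}60^1\\
32&2^13^{-1}5^{-1}30^1&&P_{15}&P_2^2P_6P_{10}&2^13^15^16^{-3}10^{-3}12^120^130^1
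\end{array}$}
\end{table}

For both types let $v_n$ and $s_n$ be the multiplicities of $\e^{2\pi\ii n/N}$ as a root of $P^v$ and $P^s$, and define $f^\pm$ by \eqref{eq:den}. The $14$ starred rows are those in which $P^v$ and $P^s$ have a common factor. We use the following facts.
\begin{itemize}
\item[(F1)] $v_n-s_n=u_n$ for all $n$, so that $f^+=\eta_\nu$.
\item[(F2)] In type E, $x$ fixes no non-zero vector in either half-spin representation, and the determinant of $1-x$ on $(E_8^x)^\perp$ equals $\det E_8^x$.
\item[(F3)] In type E, $K\cong(E_8^x)'(N)$.
\item[(F4)] If $r=0$, then $f^-(-1/(2N\tau))=f^-(\tau)$.
\end{itemize}
Facts (F1) and (F2) are read off from the tables. In type C, (F1) is the relation $b_{N/k}=-b_k$. Fact (F3) is a comparison with the list of fixed-point lattices in \cite{HL90}. In type C, (F4) holds because $f^-(\tau)=\eta_\nu(2\tau)/\eta_\nu(\tau)$ and $\eta_\nu(-1/(N\tau))\eta_\nu(\tau)$ is constant. In Table~\ref{tab:zero} it holds because the exponents of $f^-$ have sum $0$ and are invariant under $k\mapsto2N/k$.

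\section{Vertex Superalgebras}\label{sec:va}

\subsection{Two Superconformal Theories}
Let $S=E_8\oplus D_4$ in type E and $S=D_{12}$ in type C. There are three non-trivial cosets $S_\NS,S_+,S_-$ in $S'/S$, and all their vectors have odd norm. In type E we take $S_\NS$ to be the vector class of $D_4$. In type C we take $S_-$ to be the vector class of $D_{12}$. Then $V_S\oplus V_{S_\NS}$ is a vertex operator superalgebra of central charge $12$ with Ramond sector $V_{S_+}\oplus V_{S_-}$. It has an $N=1$ supercurrent $G$. We choose a symmetry $g$ of all four sectors that fixes $G$.

In type E the theory consists of $V_{E_8}$ and eight fermions, and $G=\sum_i\psi^i\partial X^i$. Let $g$ act on $V_{E_8}$ by a standard lift $\hat x$ and on the fermions and spin fields by $x$. We label $S_\pm$ so that $P^s$ belongs to $S_-$. Let $\af=E_8^x\otimes\Q$.

In type C the theory is the Conway module. The stabiliser of $G$ in $\Spin(24)$ is $\Co$, and it acts on the weight-$\frac12$ space of $V_{S_-}$ as on $\Lambda\otimes\C$ \cite{Dun07,DM15}. Let $g=\nu$ and $\af=0$.

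In both types $g$ has characteristic polynomials $P^v$ and $P^s$ on the weight-$\frac12$ spaces of $V_{S_\NS}$ and $V_{S_-}$. It has finite order and lies in the connected group generated by the weight-one fields, where it centralises the torus of $\af$. So $g$ and this torus lie in a common maximal torus. We use the lattice description attached to that maximal torus. Then $\af\subseteq S\otimes\Q$, and $g$ acts on the states of lattice degree $w$ by $\e^{2\pi\ii\la w,H\ra}$ for some $H\in S\otimes\Q$. The sectors twisted by the powers of $g$ are the modules of the shifted cosets $S+mH$, $S_\NS+mH$ and $S_\pm+mH$. The supercurrent acts on them because it is fixed by $g$. We write $\pi$ for the projection to $\af$ and call $\pi(w)$ the \emph{charge}.

\subsection{Characters}
\begin{lem}\label{lem:ramond}
$(w-\pi w)^2\ge1$ for all $m\in\Z$ and $w\in S_\pm+mH$.
\end{lem}
\begin{proof}
In type C this says $L_0\geq\frac12$. It holds because $G_0^2=L_0-\frac12$ and $G_0$ is self-adjoint for the standard unitary structure.

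In type E let $2\pi t_i$, $t_i\in[0,1)$, be the rotation angles of $x^m$. The $D_4$-component of $w$ has norm at least $\sum_i(t_i-\frac12)^2$. The $E_8$-component $w'$ labels a state in a module for the $x^m$-twisted Heisenberg algebra. The ground states of this algebra have weight $\frac12\sum_it_i(1-t_i)$ plus the contribution of the momentum. Hence $(w'-\pi w')^2\ge\sum_it_i(1-t_i)$. The two bounds add up to $1$.
\end{proof}

\begin{lem}\label{lem:char}
Let $m$ be prime to $N$. Regard $V_{S_\NS+mH}$ as even and $V_{S_++mH}$ as odd. The supercharacter (upper sign) and the character (lower sign) of their sum, graded by charge and by $L_0-\frac12$, are
\[
\sum_{\lambda\in(E_8^x)'}\ee^\lambda q^{\lambda^2/2}\big/f^\pm(\tau/N).
\]
In type C the sum has only the term $\lambda=0$.
\end{lem}
\begin{proof}
The lattice $S\cup S_-$ is $E_8\oplus\Z^4$ or $\Z^{12}$. Its vectors $\pm e_i$ of norm $1$ are the weights of the representation with characteristic polynomial $P^s$. The set $S_\NS\cup S_+$ is the translate of this lattice by $\frac12\sum e_i$. Its two halves are distinguished by the parity of the coordinate sum. By the Jacobi triple product identity, a coordinate shifted by $t\in(0,1)$ contributes, up to sign,
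\[
q^{(t-1/2)^2/2-1/24}\prod_{n>0}(1\mp q^{n-1+t})(1\mp q^{n-t}).
\]
The shift $t=0$ does not occur, and $g^m$ has the same polynomials $P^v,P^s$ as $g$. So the coordinates together contribute $\prod_n(1\mp q^{n/N})^{s_n}$ times a power of $q$.

In type E the $\hat x^m$-twisted $V_{E_8}$-module contributes $d\sum_\lambda\ee^\lambda q^{\lambda^2/2}\prod_n(1-q^{n/N})^{-v_n}$ times a power of $q$ \cite{DL96}. Here $d^2$ is the quotient of the two determinants in (F2), so $d=1$. In both factors the power of $q$ is that of the corresponding eta product. By (F1) the total power is $q^{-1/N}$. Finally, the ground state has weight below $\frac12$, so it is even by Lemma~\ref{lem:ramond}. This fixes the sign.
\end{proof}

Since $K$ is even, the lemma for $m=1$ shows that $\la w,H\ra+H^2/2\in\frac1N\Z$ for all $w\in S_\NS\cup S_+$. Some such $w$ has $\la w,H\ra\in\frac1N\Z$: in type E take a vector of norm $1$ in $S_\NS$, and in type C use $g^N=1$. Therefore
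\begin{equation}\label{eq:int}
H^2/2\in\tfrac1N\Z,\qquad\la S',H\ra\subseteq\tfrac1N\Z.
\end{equation}
The same lemma shows that the charges of all sectors lie in $(E_8^x)'$.

\subsection{The Superstring}
We add two light-cone fermions $\psi^\pm$, bosonised with charge $a$, and the superghost boson $\varphi$, with charge $\ell$. Let $J$ be the lattice of triples $(w,a,\ell)$, of norm $w^2+a^2-\ell^2$, generated by
\[
S\oplus\{(a,\ell)\in\Z^2\mid a+\ell\text{ even}\},\qquad(S_\NS,1,0),\qquad(S_\pm,\pm\tfrac12,-\tfrac12).
\]
It is odd and unimodular. Its odd vectors are those with $\ell\notin\Z$. Passing to $J$ is the GSO projection. Define
\[
\Gamma=\Big\{\big(w+mH,a,\ell;m,\tfrac nN\big)\ \Big|\ (w,a,\ell)\in J,\ m\in\Z,\ \tfrac nN+\la w,H\ra+\tfrac{mH^2}2\in\Z\Big\},
\]
where the last two coordinates contribute $-2mn/N$ to the norm. The map sending such a vector to $(w,a,\ell;m,\frac nN+\la w,H\ra+\frac{mH^2}{2})$ is an isometry onto $J\oplus\II_{1,1}$. By \eqref{eq:int}, $n$ is an integer.

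\begin{defi}
$M_\nu$ is the tensor product of the lattice vertex superalgebra $V_\Gamma$, the $bc$ ghost system, and the kernel of $\eta_0$ in the $\xi\eta$ system.
\end{defi}

The part of $M_\nu$ with given $m,n$ is built from an eigenspace of $g$ in the $m$-th twisted sector, the light-cone fields and the ghosts. The superghosts are $\beta=\partial\xi\,\e^{-\varphi}$ and $\gamma=\eta\e^\varphi$. The matter supercurrent is $G+\psi^+j+\psi^-j'$, where $j$ and $j'$ are the light-cone currents with zero modes proportional to $m$ and $n$. The matter central charge is $15$, and the total central charge is $0$. Since $g$ fixes $G$, the usual BRST current lies in $M_\nu$.

Using (F3) we grade $M_\nu$ by $\Delta$. The vector above has degree $\alpha=(\pi(w+mH),m,n)$. The norm of this momentum in $\Gamma\otimes\Q$ is $\alpha^2/N$.

\section{BRST Construction}\label{sec:brst}

\subsection{BRST Quantisation}
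We recall some standard identities \cite{FMS86,Sch00}. They involve only the $N=1$ algebra of central charge $15$ and the ghosts. The BRST operator satisfies $Q^2=0$ and $\{Q,b_n\}=L_n$. It raises the ghost number by $1$ and preserves the picture number and the degree. The vectors $X=Q\xi$ and $Y=c\,\partial\xi\,\e^{-2\varphi}$ are closed, of ghost number $0$ and pictures $\pm1$. With suitable normalisation, $X_{(-1)}Y$ is the vacuum.

Let $\HH^k$ be the cohomology of $M_\nu$ in ghost number $k$. By \cite{LZ93}, Theorem~2.2, the product $u_{(-1)}v$ and the operator $b_0$ make $\HH$ a Batalin-Vilkovisky algebra, with bracket $[u,v]=\pm(b_{-1}u)_{(0)}v$. So $\HH^1$, with reversed parity, is a Lie superalgebra.

The class $X$ is invertible in $\HH$ (cf.\ \cite{BZ98}). We have $b_0X=0$ and $b_{-1}X=\partial\xi$, and $(\partial\xi)_{(0)}=0$. Hence $b_0$ and the bracket are $X$-linear.

\begin{defi}
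The Lie superalgebra of \emph{physical states} is $\g^\nu=\HH^1/(X-1)\HH^1$.
\end{defi}
Its even part is $\HH^1$ in picture $-1$, and its odd part is $\HH^1$ in picture $-\frac12$.

\subsection{Vanishing Theorem}
\begin{prop}\label{prop:van}
Let $\alpha=(\lambda,m,n)\ne0$. The even part of $\g^\nu(\alpha)$ is isomorphic to the span of the states in $V_{S_\NS+mH}$ of charge $\lambda$ and weight $\frac12+\frac{mn}N$ whose lattice degree $w+mH$ satisfies
\begin{equation}\label{eq:match}
\tfrac nN+\la w,H\ra+\tfrac{mH^2}2\in\Z.
\end{equation}
The odd part is obtained in the same way from $S_+$ if $m\ne0$ and from $S_-$ if $m=0$. Moreover, $\g^\nu(0)\cong\h$, and $b_0\colon\HH^2\to\HH^1$ is surjective.
\end{prop}
\begin{proof}
We use the light-cone argument (cf.\ \cite{LZ89} and \cite{Pol98}, Section~10.5). Work in picture $-1$ or $-\frac12$ and consider the relative complex $\ker b_0\cap\ker L_0$ in degree $\alpha$. It is finite-dimensional in each ghost number. Grade it by the boost weight of the light-cone oscillators, so that $Q=Q_1+Q_0+Q_{-1}$. Up to normalisation,
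\[
Q_1=m\Big(\sum_{k\ne0}c_{-k}j'_k+\sum_k\gamma_{-k}\psi^+_k\Big).
\]
For $m\ne0$ this is a Koszul differential, which cancels all non-zero light-cone and ghost modes. In the Ramond sector the remaining term $\gamma_0\psi_0^+$ leaves only the state with $a=\frac12$ and no $\gamma_0$. Thus the cohomology of $Q_1$ is the stated space and lies in ghost number $1$. The same then holds for the relative cohomology of $Q$. The long exact sequence identifies this space with $\HH^1$ and, via $b_0$, with $\HH^2$.

For $m=0$ and $n\ne0$ use $Q_{-1}$ instead, which leaves $a=-\frac12$. For $m=n=0$ and $\lambda\ne0$ the $V_{E_8}$-component has weight at least $1$, so $L_0>0$ and there is no cohomology.

Let $\alpha=0$. The Ramond sector has no state of weight $0$, since $g$ fixes no Ramond ground state. In picture $-1$ the states of weight $0$ arise from $c\,\e^{-\varphi}$ by applying one of $\beta_{-1/2}$, $\gamma_{-1/2}$ or a $g$-invariant matter fermion $\psi_{-1/2}$, and possibly $c_0$. The state with $\beta_{-1/2}$ is closed. The state with $c_0\beta_{-1/2}$ is mapped to a non-zero multiple of the one with $\gamma_{-1/2}$. The states with $\psi_{-1/2}$ and with $c_0\psi_{-1/2}$ are closed. So $\HH^1$ is the $(r+2)$-dimensional space of invariant fermions, and it lies in $b_0\HH^2$.
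\end{proof}

The proposition has the following consequences.
\begin{itemize}
\item[(R1)] The roots of level $0$ are multiples of $\rho$, and $\g^\nu(n\rho)$ has even dimension $v_n$ and odd dimension $s_n$ for $n\ne0$.
\item[(R2)] All roots satisfy $\alpha^2\le N$. By Lemma~\ref{lem:ramond}, odd roots satisfy $\alpha^2\le0$.
\item[(R3)] If $m>0$ is prime to $N$, then $\g^\nu(\alpha)$ has superdimension $[1/\eta_\nu](-\alpha^2/2)$ and dimension $[1/f^-](-\alpha^2/2)$.
\end{itemize}
For (R3), note that the weight condition makes $m$ times the left-hand side of \eqref{eq:match} an integer. By \eqref{eq:int}, condition \eqref{eq:match} is then automatic, and Lemma~\ref{lem:char} applies.

\subsection{Invariant Bilinear Form}
\begin{prop}\label{prop:adm}
The Lie superalgebra $\g^\nu$ is admissible. Moreover, $[\g^\nu(n\rho),\g^\nu(n'\rho)]=0$ if $n$, $n'$ and $n+n'$ are non-zero.
\end{prop}
\begin{proof}
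For an invariant fermion $\psi$, the vector $b_{-1}X_{(-1)}(c\,\e^{-\varphi}\psi)$ is a fixed multiple of the current $G_{-1/2}\psi$. So $\g^\nu(0)$ acts through the momentum.

As in \cite{Sch00}, the invariant form of a lattice vertex superalgebra, with $\xi_0$ inserted, gives a non-degenerate invariant form on $M_\nu$. It pairs ghost numbers with sum $3$, pictures with sum $-2$ and opposite degrees. The operators $Q$ and $b_0$ are self-adjoint up to sign. Hence there is a linear form $\int$ on $\HH^3/(X-1)\HH^3$ such that $\int uv$ is a non-degenerate pairing, for which $b_0$ is self-adjoint up to sign.

Since $\HH^1=b_0\HH^2$, we may put $(b_0u,v)=\int uv$ for $u\in\HH^2$ and $v\in\HH^1$. By self-adjointness this is well-defined and supersymmetric, and it is non-degenerate. On $\HH^1$ the operator $b_0$ vanishes, so $[u,v]=\pm b_0(uv)$ and $([u,v],w)=\pm\int uvw$. This gives invariance. On $\g^\nu(0)$ the form is the two-point function of the fermions. After rescaling it is the form of $\h$. Together with (R2) this proves admissibility.

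In type C all $\g^\nu(n\rho)$, $n\ne0$, are odd, so they commute as claimed. In type E they are represented by the massless states $c\,\e^{-\varphi}\psi\,\e^{n\rho}$ and $c\,\e^{-\varphi/2}\Sigma\,\e^{n\rho}$, with a transverse fermion $\psi$ or a spin field $\Sigma$. These involve no lattice operators of $V_{E_8}$. Their brackets can therefore be computed in the flat ten-dimensional string, where they are equivariant under the transverse $\Spin(8)$. At each non-zero multiple of $\rho$ the physical states of that string form the vector representation and one fixed half-spin representation. No product of two of their central characters is again one of these two characters. So the brackets vanish.
\end{proof}

\subsection{Simple Roots}
\begin{thm}\label{thm:simple}
$\g^\nu$ is a Borcherds-Kac-Moody superalgebra. Its real simple roots satisfy $\la\rho,\alpha\ra=-\alpha^2/2$. Its imaginary simple roots are the $n\rho$, $n>0$, with even multiplicity $v_n$ and odd multiplicity $s_n$.
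\end{thm}

Let $\Phi^\pm$ be the two denominators of $\g^\nu$. By (R1) their parts of level $0$ are $f^\pm$. By (R3), $\alpha_0=(0,1,-1)$ is an even root of multiplicity $1$, and it is not a sum of other positive roots. For $r>0$ we obtain both denominators from a single automorphic product.

\begin{lem}\label{lem:null}
If $r>0$, then $\Phi^+$ and $\Phi^-$ are supported on isotropic vectors.
\end{lem}
\begin{proof}
Let $\mathcal L=S\oplus\II_{1,1}\oplus\II_{1,1}$, which has signature $(14,2)$. The difference of the basis vectors of $S_\NS$ and $S_+$ transforms under the Weil representation by the character of $\eta^{12}$. Its quotient by $\eta^{12}$ is therefore a modular form of weight $-6$. Let $\Psi$ be the Borcherds lift of this form (\cite{Bor98}, Theorem~13.3). It is meromorphic of weight $0$. It has simple zeros orthogonal to the vectors of norm $1$ in $\mathcal L'$ of class $S_\NS$, and simple poles orthogonal to those of class $S_+$. Up to an exponential factor its expansion is
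\[
\prod_{\kappa>0}\big(1-\e^{-2\pi\ii\la\kappa,Z\ra}\big)^{\pm[\eta^{-12}](-\kappa^2/2)}.
\]
Here $\kappa$ runs over $S_\NS\oplus\II_{1,1}$ with the upper sign and over $S_+\oplus\II_{1,1}$ with the lower sign.

The map $(w,m,k)\mapsto(w+mH,m,k-\la w,H\ra-mH^2/2)$ is an isometry of $(S\oplus\II_{1,1})\otimes\Q$. Let $U$ be the preimage of $\af\oplus\Q^{1,1}$. Take $u=0$ or $u\in S_\NS$, and restrict to $Z\in u+U\otimes\C$. This is the tube domain of a rational subspace of $\mathcal L\otimes\Q$ of signature $(r+2,2)$. Let $B$ be the positive-definite complement of that subspace.

Consider a vector of $\mathcal L'$ of class $S_+$. Its component in $B$ has norm $(w-\pi w)^2$, where $w$ lies in $S_++\Z u+\Z H$, that is, in some $S_\pm+mH$. By Lemma~\ref{lem:ramond} this is at least $1$. So a polar divisor of $\Psi$ either misses the subdomain or contains it.

The divisors containing the subdomain correspond to the pairs $\pm w$ of norm $1$ in $S_\NS$ or $S_+$ with $\la w,H\ra\in\Z$. These $w$ are the weights of the fixed vectors of $x$. There are $r/2$ such pairs in $S_\NS$, and none in $S_+$ by (F2). Divide $\Psi$ by the corresponding $r/2$ linear forms and restrict. This quasi-pullback (cf.\ \cite{BKPS98}) is a non-zero holomorphic automorphic form of weight $r/2$. That is the singular weight, so its Fourier expansion is supported on isotropic vectors (\cite{Bor95}, Section~3).

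Choose the Weyl chamber of $\Psi$ so that it induces our notion of positivity on $U$. The removed factors are exactly the non-trivial factors with $\kappa\perp U$. Collect the other factors according to the projection $\alpha\in\Delta$ of $\kappa$. The exponents then count the states in Proposition~\ref{prop:van}. In level $0$ we may exchange $S_+$ and $S_-$, because $x$ fixes a non-zero vector and so has the same eigenvalues on both half-spin representations. For $u\in S_\NS$ the number $\e^{-2\pi\ii\la\kappa,u\ra}$ is $1$ on the class $S_\NS$ and $-1$ on the class $S_+$. So the two quasi-pullbacks are constant multiples of $\ee^{\rho'-\rho}\Phi^+$ and $\ee^{\rho'-\rho}\Phi^-$ for some $\rho'\in\Delta\otimes\Q$.

The support contains $\rho'$, some $\rho'+n\rho$ with $n>0$, and $\rho'+\alpha_0$. All three are isotropic. The first two give $\rho'\in\Q\rho$, and the third then gives $\rho'=\rho$.
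\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple} for $r>0$]
The roots of positive norm are even and have non-zero level. Their reflections generate a discrete group $W$ preserving the multiplicities. Consider the chamber of $W$ on which all positive roots are negative.

Let $\alpha$ be a positive root orthogonal to a wall of this chamber. At an interior point of the wall, all positive roots outside $\Q\alpha$ are strictly negative. Hence the part of $\Phi^-$ on the line $\rho+\Q\alpha$ is $\ee^\rho\prod_{t>0}(1-\ee^{t\alpha})^{\dim\g^\nu(t\alpha)}$. This line contains only two isotropic vectors, and a binomial has only simple non-zero zeros. So by Lemma~\ref{lem:null}, $\alpha$ is the only positive root in $\Q\alpha$, it has multiplicity $1$, and $\la\rho,\alpha\ra=-\alpha^2/2$. Also, $\alpha$ is not a sum of two positive roots. Let $\Pi$ be the set of these roots $\alpha$.

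The reflection in $\alpha\in\Pi$ sends $\rho$ to $\rho+\alpha$ and permutes the other positive roots. So $\Phi^\pm$ is anti-invariant under $W$. Let $z=\rho+\beta$ be in its support, with $\beta$ a sum of positive roots. Assume that $z$ has minimal level in its $W$-orbit. Then $z$ lies in the closed chamber, so $\la z,\beta\ra\le0$. Also $\la z,\rho\ra\le0$. Since the sum of these two numbers is $z^2=0$, the vector $z$ has level $0$. Therefore $\Phi^\pm=\sum_w\det(w)w(f^\pm)$.

Choose dual bases of $\g^\nu(\pm\alpha)$ for $\alpha\in\Pi$ and for $\alpha=n\rho$. The difference of an element of $\Pi$ and a different one of these vectors is not a root, because the elements of $\Pi$ are indecomposable. Together with Proposition~\ref{prop:adm}, this shows that Lemma~\ref{lem:embed} applies. By \eqref{eq:den} the resulting subalgebra has denominator $\Phi^-$. So it is all of $\g^\nu$.
\end{proof}

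For $r=0$ the singular weight is $0$, and we use the growth of the multiplicities instead.

\begin{proof}[Proof of Theorem~\ref{thm:simple} for $r=0$]
Write $\alpha=(m,n)$. By Lemma~\ref{lem:embed}, $\h$ and the root spaces of $\pm\alpha_0$ and $\pm n\rho$ generate a Borcherds-Kac-Moody subalgebra $\g'$. Its denominator is $f^-(q)-f^-(p)$. By (R1) and (R3) it agrees with $\g^\nu$ in levels $0$ and $\pm1$.

Suppose that $\g'\ne\g^\nu$. Let $\beta=(m,n)$ be the lexicographically first positive vector with $\g'(\beta)\ne\g^\nu(\beta)$. Then $m\ge2$. The form is non-degenerate on $\g'$. So we can choose homogeneous $e\in\g^\nu(\beta)$ and $f\in\g^\nu(-\beta)$ that are orthogonal to $\g'$ and satisfy $(e,f)=1$.

By minimality, $[f_i,e]$ lies in $\g'$. It is also orthogonal to $\g'$, so it vanishes. Similarly $[e_i,f]=0$. In particular $e$ is a lowest weight vector for the $\mathfrak{sl}_2$ of $\alpha_0$, which gives $n\ge m$. By Lemma~\ref{lem:embed}, $\g^\nu$ contains the Borcherds-Kac-Moody superalgebra with the additional simple root $\beta$. Its denominator is
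\[
D(p,q)=f^-(q)-f^-(p)-(p^mq^{n+1}-p^{n+1}q^m).
\]
Its positive roots other than $\alpha_0$ have non-negative coordinates.

The character of a coset of $S$ is $O(\e^{\pi/t})$ at $\tau=\ii t$ as $t\to0$, and only finitely many cosets occur. By Proposition~\ref{prop:van},
\[
\dim\g^\nu(k,l)=O\big(\e^{4\pi\sqrt{kl/(2N)}}\big)\qquad(k,l>0).
\]
Put $p=\e^{-2\pi s}$ and $q=\e^{-2\pi t}$ with $s>t$. The product for $D$ converges if $st>1/(2N)$, and there $D>0$. By continuity, $D\ge0$ if $st=1/(2N)$. But there $f^-(q)=f^-(p)$ by (F4), while the term in brackets is positive because $p<q$ and $n+1>m$. This is a contradiction.
\end{proof}

\subsection{Natural Construction of the Twisted Superalgebras}
\begin{prop}\label{prop:equal}
$\Phi^+=\Phi_\nu$.
\end{prop}
\begin{proof}
Both series are supported on isotropic vectors and have $\eta_\nu$ as their part of level $0$. Both are anti-invariant under the reflection in $\alpha_0$, which exchanges $m$ and $n$. For $r=0$ both therefore equal $\eta_\nu(q)-\eta_\nu(p)$.

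Let $r>0$ and $\delta(\alpha)=\sdim\g^\nu(\alpha)-\sdim\gB(\alpha)$. By \eqref{eq:coprime}, (R3) and the reflection in $\alpha_0$, we have
\begin{equation}\label{eq:delta}
\delta(\lambda,m,n)=0\quad\text{if $m>0$ and one of $m,n$ is positive and prime to $N$.}
\end{equation}
Suppose that $\Phi^+\ne\Phi_\nu$. Let $z=(\lambda,m,n)$ be a vector of minimal level in the support of the difference. Then $m\ge2$, and $n\ge m$ by anti-invariance.

Write $q/\eta_\nu=\sum_{j\ge0}a_jq^j$. In level $m$, the series $\sum\delta(\alpha)\ee^\alpha$ equals $(\Phi_\nu-\Phi^+)/\eta_\nu$. The only isotropic vector in $z+\Z\rho$ is $z$. So $\delta(z+(j-1)\rho)$ is a fixed non-zero multiple of $a_j$. By \eqref{eq:delta},
\begin{equation}\label{eq:gcd}
\gcd(n-1+j,N)>1\quad\text{whenever }a_j\ne0.
\end{equation}
We show that this is impossible.

In the unstarred rows of Table~\ref{tab:pos}, $N$ is even, $u_1<0$, and $(-1)^ku_k\ge0$ for all $k$. So $\sum_j a_j(-q)^j$ is the product of $\prod_{k\ge0}(1+q^{1+kN})$ and a series with non-negative coefficients and constant term $1$. Hence $a_j\ne0$ for some $j$ in each residue class modulo $N$, contrary to \eqref{eq:gcd}.

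In rows 4 and 10, $N$ is prime and $a_0a_1\ne0$. In rows 11, 18 and 21 the prime factors of $N$ are $2$ and $3$, and the three series begin
\[
1-q-2q^2+4q^3,\qquad1+q-2q^3-3q^4,\qquad1-q+2q^3-3q^4.
\]
For each parity of $j$ there are non-zero $a_j$ in two classes modulo $3$. Again \eqref{eq:gcd} fails.

There remain rows 9, 19, 20 and 22. Let $\alpha=(dy,d,\ast)$ be a root of norm $2d$ and level $d>0$ of both superalgebras. The difference $\Phi^+-\Phi_\nu$ is anti-invariant under its reflection. Minimality of $m$ gives $\la z,\alpha\ra<0$, that is,
\begin{equation}\label{eq:ball}
(\lambda/m-y)^2>2/d.
\end{equation}
This applies with $d=1$ to all $y\in K$. In rows 9, 19 and 20 the lattice $K$ is $D_4(2)$, $\Z^2(4)$ and $A_2(3)$. Each has covering radius $\sqrt2$, contrary to \eqref{eq:ball}.

In row 22 we have $K=A_2(4)$ and $a_0a_2a_4\ne0$. So $n$ is odd by \eqref{eq:gcd}. Since $mn=\lambda^2/2$ is divisible by $4$, we get $m\ge4$. The element $\nu^3$ belongs to row 9. Thus $\nu$ acts on $\Lambda^{\nu^3}=D_4(2)$ with order $3$ and fixed lattice $A_2(4)$, that is, by rotating a sublattice $A_2(2)$. Each deep hole $y$ of $K$ is then the barycentre of an orbit of three vectors at mutual distance $2$. This orbit gives a root of $\gB$ of level $3$ and norm $6$. It is also a root of $\g^\nu$, since $m\ge4$. The closed discs of radius $\sqrt2$ about the points of $K$ and of radius $\sqrt{2/3}$ about the deep holes cover the plane. This contradicts \eqref{eq:ball}.
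\end{proof}

Theorem~\ref{thm:simple} and Proposition~\ref{prop:equal} give the first part of our main result.

\begin{thm}[Main Result]\label{thm:main}
Let $\nu\in\Co$ be such that $\gB$ is not a Lie algebra. Then $\g^\nu$ is a Borcherds-Kac-Moody superalgebra with superdenominator identity \eqref{eq:tw}. Its simple roots are those of $\gB$ together with $\min(v_n,s_n)$ even and equally many odd copies of $n\rho$ for each $n>0$. In particular, $\g^\nu\cong\gB$ for the $51$ cycle shapes of type C and for the $18$ unstarred cycle shapes of type E.
\end{thm}

\section{Lorentz Covariance}\label{sec:nogo}
We now ask whether the additional simple roots in the starred rows can be avoided.

\begin{defi}\label{defi:cov}
A $\Delta$-graded Lie superalgebra $\g$ is \emph{Lorentz covariant} if there is an integer $T>0$ such that $\dim\g(\alpha)=\dim\g(\beta)$ for all $\alpha,\beta$ of non-zero level with $\alpha^2=\beta^2$ and $\alpha\equiv\beta\pmod{T\Delta}$.
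\end{defi}

Suppose that the matter sector of a string or superstring has, in degree $\alpha$, the form of a Fock module of $\h$ tensored with a module depending only on $\alpha$ modulo $T\Delta$. Then its physical states are Lorentz covariant by the vanishing theorem. This covers the constructions in \cite{Moe21} and the one above.

\begin{thm}\label{thm:nogo}
In all starred rows except possibly rows 22 and 29, $\gB$ is not Lorentz covariant.
\end{thm}
\begin{proof}
Let $C=\gcd(P^v,P^s)$ and $h=(8-\deg C)/(16N)$. Let $f$ be the series $f^-$ formed with the imaginary simple roots of $\gB$. Let $\vartheta$ be the theta series of $K$ and put $\psi=\vartheta/f$. This is a modular function of weight $0$ without poles in the upper half-plane. We proceed in four steps.

\emph{Step 1: growth in level $1$.} By Lemma~\ref{lem:char}, $\vartheta/f^-$ is the character, at $N\tau$, of a coset of a unimodular lattice of rank $12$. At $\tau=\ii t$ it is asymptotic to $\e^{\pi/(Nt)}$ as $t\to0$. Write $C(X)=\prod_k(X^k-1)^{\gamma_k}$. Then $\sum\gamma_k=0$, $\sum k\gamma_k=\deg C$ and $\prod k^{\gamma_k}=C(1)$. We have
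\[
\psi=\frac{\vartheta}{f^-}\prod_k\Big(\frac{\eta(N\tau/k)^2}{\eta(2N\tau/k)}\Big)^{\gamma_k},\qquad\frac{\eta(\ii t)^2}{\eta(2\ii t)}\sim\sqrt{2/t}\;\e^{-\pi/(8t)}.
\]
Hence
\begin{equation}\label{eq:asym}
\psi(\ii t)\sim\sqrt{C(1)}\;\e^{2\pi h/t}.
\end{equation}

\emph{Step 2: the first zero of the denominator.} Put $\ee^{(\lambda,0,0)}=1$ in the denominator of $\gB$ and write the result as $D=\sum_jD_j(\tau)p^j$. By \eqref{eq:den}, $D_0=f$ and $D_1=-\vartheta$. An isotropic vector of level $j$ has coefficient $0$ or, up to sign, one of the first $j$ coefficients of $f$. So $D_j(\ii t)/\vartheta(\ii t)=O(3^j)$, uniformly for $t\le1$. Thus at $\tau=\ii t$
\begin{equation}\label{eq:D}
D/\vartheta=1/\psi-p+O(p^2)
\end{equation}
on a fixed disc. For small $t$, Rouch\'e's theorem shows that $D$ has exactly one zero $p_0(t)$ in a smaller fixed disc. It is real, and $p_0(t)\sim1/\psi(\ii t)$. Write $-\log(D/f)=\sum_mA_m(\tau)p^m$. Then for fixed small $t$ we have $mA_m(\ii t)\sim p_0(t)^{-m}$ as $m\to\infty$.

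\emph{Step 3: consequence of covariance.} Assume that $\gB$ is Lorentz covariant, and let $m\equiv1\pmod{2T}$ be prime. The vectors $(\lambda,m,n)$ and $(\lambda,1,mn)$ have the same multiplicity. The product formula for $D$ gives
\[
mA_m(\tau)=\psi(m\tau)+\sum_{b=0}^{m-1}\psi\Big(\frac{\tau+b}m\Big).
\]
Take $\tau=\ii t$. For $b\ne0$ all $\operatorname{SL}_2(\Z)$-translates of $(\ii t+b)/m$ have imaginary part at most $\max(tm,1/(tm))$. So for large $m$ these terms and $\psi(m\tau)$ are $O(\e^{ctm})$, with $c$ independent of $t$ and $m$. For small $t$ the term $b=0$ therefore dominates, by \eqref{eq:asym}. Taking $m$-th roots yields the exact equality
\begin{equation}\label{eq:zero}
p_0(t)=\e^{-2\pi h/t}\quad\text{for all small }t.
\end{equation}

\emph{Step 4: contradiction.} Since $p_0\sim1/\psi$, equations \eqref{eq:asym} and \eqref{eq:zero} force $C(1)=1$. This excludes rows 4, 9, 10, 18, 19, 20 and 21.

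If $r=0$, then $D=f(q)-f(p)$, and \eqref{eq:zero} says $f(-h/\tau)=f(\tau)$. Now $f$ is a product of powers of $\eta(k\tau)$ with $k\mid2N$. So the set of $k$ that occur is stable under $k\mapsto1/(hk)$, and $8$ divides $(8-\deg C)k$ for each of them. The smallest such $k$ is the smallest index with $u_k\ne0$. In rows 24, 26, 28 and 30 it gives $(8-\deg C)k=6,4,6,6$. This excludes these rows.

In row 11, $f$ has cycle shape $1^13^14^{-1}6^212^1$ and $K=D_4(3)$. Put $y=\e^{-\pi/(6t)}$, so that \eqref{eq:zero} reads $p_0=y^{3/4}$. The transformation formulae of $\eta$ and $\vartheta$ give $1/\psi=y^{3/4}(1-y+O(y^2))$. The series $D_2$ has the form $\sum_{\lambda\in K}d(\lambda)q^{\lambda^2/4}$. The function $d$ is periodic modulo $2K$, because the simple roots are invariant under translation by $K$. As $K'$ has minimal norm $1/3$, Poisson summation gives $D_2/\vartheta=A+O(y)$ for a constant $A$. Inserting $p_0$ into $D/\vartheta$ we obtain
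\[
0=Ay^{3/2}-y^{7/4}+O(y^{9/4}).
\]
This is impossible.
\end{proof}

\end{document}
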